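# Competition in periodic media: stable segregated coexistence in every heterogeneous habitat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two strongly competing species in a periodic medium of arbitrary dimension. Stable coexistence is impossible when the medium is homogeneous, and Girardin and Zilio obtained it in specially designed one-dimensional media of large period. We prove that it occurs whenever the growth rates are not both constant: for all periods outside a countable set and all large competition rates outside a discrete set, there is an open interval of competition ratios with a linearly stable coexistence state. In dimension one, periodic stable states exist for all but finitely many periods. For small periods, stable fronts also exist at moderate competition rates. The proof detects the heterogeneity in the segregated limit and transfers this information to other parameters by analytic continuation.

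## 1. Introduction

We study the stable steady states of the competition–diffusion system

$$
\begin{cases}
\partial_t u-\Delta u=\mu_1(x/L)\,u(1-u)-k\,\omega(x/L)\,uv,\\
\partial_t v-d\Delta v=\mu_2(x/L)\,v(1-v)-\alpha k\,\omega(x/L)\,uv
\end{cases}
\qquad\text{in }\mathbb R^N. \tag{1.1}
$$

The constants $d,\alpha,k,L$ are positive. The functions $\mu_1,\mu_2,\omega\in L^\infty(\mathbb R^N)$ are $\mathbb Z^N$-periodic with positive infimum, and a bar denotes their mean. Our only other assumption is that **$\mu_1$ and $\mu_2$ are not both constant**. The three functions and $d$ are fixed throughout.

As $k\to+\infty$, the stationary equation for $z=\alpha u-dv$ becomes

$$
-\Delta z=f_\alpha(x/L,z),\qquad f_\alpha(x,z)=\mu_1z^+\Big(1-\frac z\alpha\Big)-\frac{\mu_2}d\,z^-\Big(1+\frac zd\Big). \tag{1.2}
$$

With constant coefficients, bistable competition leads to exclusion. Kishimoto and Weinberger [13] proved that stable steady states in convex domains are constant, and the constant coexistence state is a saddle. Girardin and Zilio [10] showed that heterogeneity can change this. Their medium is one-dimensional, has a large period, and is close to a step function that vanishes on long intervals. This raises the question of which media support stable coexistence, and at which scales. We show that every heterogeneous medium does, at almost every scale.

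### 1.1. Stability, fronts and pinning

Let $X=\{\varphi\in L^\infty(\mathbb R^N):\Delta\varphi\in L^\infty(\mathbb R^N)\}$, which embeds in $\mathscr C^{1,1/2}$. We identify $(u,v)$ with $w=(w_1,w_2)=(u,1-v)\in[0,1]^2$ and order vectors componentwise. The single-species states are $\mathbf 0=(0,0)$ and $\mathbf 1=(1,1)$. Steady states solve $-D\Delta w=F(w)$, where $D=\operatorname{diag}(1,d)$ and

$$
F=\begin{pmatrix}\mu_1u(1-u)-k\omega uv\\ \alpha k\omega uv-\mu_2v(1-v)\end{pmatrix},\qquad
F'=\begin{pmatrix}\mu_1(1-2u)-k\omega v& k\omega u\\ \alpha k\omega v&\mu_2(1-2v)-\alpha k\omega u\end{pmatrix}.
$$

This system is cooperative, and $F$ is nondecreasing in $\alpha$.

A *coexistence state* is a steady state with $u,v>0$. It is *linearly stable* if some $\xi\in X^2$, whose components have positive infimum, satisfies

$$
-D\Delta\xi-F'(w)\xi\ge c\mathbf 1\quad\text{with }c>0. \tag{1.3}
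$$

This implies exponential stability in $L^\infty(\mathbb R^N)$. For periodic states it is equivalent to the positivity of the periodic principal eigenvalue, which is the definition used in [10].

Fix a nonzero vector of $\mathbb Z^N$ at which $\mu_1$ or $\mu_2$ has a nonzero Fourier coefficient, and let $e$ be the corresponding unit vector. Put $y=x\cdot e$ and $\Lambda=\mathbb Z^N\cap e^\perp$. Write $\mathbb Z^N=\Lambda\oplus\mathbb Zn_e$ with $\ell=n_e\cdot e>0$.

A *standing front* is an $L\Lambda$-periodic steady state that tends to $\mathbf 1$ as $y\to-\infty$ and to $\mathbf 0$ as $y\to+\infty$. It is a coexistence state. We call $(L,k)$ *pinning* if a linearly stable standing front exists for every $\alpha$ in some nonempty open interval. By comparison, such a front blocks both species: a solution that starts from $\mathbf 1$ for $y\ll0$ and from $\mathbf 0$ for $y\gg0$ stays between two lattice translates of the front, up to an error that decays exponentially in time.

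### 1.2. Main results

Let $G_\alpha(x,z)=\int_0^zf_\alpha(x,s)\,ds$. For $\mathbb Z^N$-periodic $z$, set

$$
E_{L,\alpha}(z)=\int_{\mathbb T^N}\Big(\frac{|\nabla z|^2}{2L^2}-G_\alpha(x,z)\Big).
$$

The constants $\alpha$ and $-d$ have energies $-\alpha^2\bar\mu_1/6$ and $E_0=-d\bar\mu_2/6$. These agree at $\alpha_0=\sqrt{d\bar\mu_2/\bar\mu_1}$. Define

$$
L_*=\inf\{L>0:\ \min E_{L,\alpha_0}<E_0\}.
$$

We will see that $L_*>0$, and that $L_*=+\infty$ exactly when $\mu_1/\mu_2$ is constant.

We begin with periodic states.

**Theorem 1.1.** *There are $L_0\in(0,L_*)$ and a set $S_1\subset[L_0,L_*]$, finite if $N=1$, with the following property. For every $L\notin S_1$ there are an open interval $I\ni\alpha_0$, an integer $n\geq1$ and $k^\star>0$ such that, for all $k>k^\star$ and almost all $\alpha\in I$, system (1.1) has a linearly stable, $nL\mathbb Z^N$-periodic coexistence state. If $L>L_*$, one can take $n=1$.*

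The next theorem treats the periods below $L_*$ in every dimension.

**Theorem 1.2.** *There is a set $S_2\subset[L_0,L_*)$, without accumulation point in $(0,L_*)$, with the following property. For every $L\in(0,L_*)\setminus S_2$, the pair $(L,k)$ is pinning for all sufficiently large $k$ outside a locally finite set.*

Together they give a converse to the exclusion principle.

**Corollary 1.3.** *For every $L$ outside a countable set, and every sufficiently large $k$ outside a locally finite set, system (1.1) has a linearly stable coexistence state for all $\alpha$ in a nonempty open interval.*

When $\omega$ is constant, as in [8, 9], our assumption on $(\mu_1,\mu_2)$ is also necessary. Indeed, if all coefficients are constant, the derivatives of a steady state are bounded solutions of the linearized system. They vanish under (1.3), and in the bistable range the constant coexistence state is unstable.

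All the states above are segregated, in the sense that $\min(u,v)=O(k^{-1/3})$ (Lemma 3.1). For small periods, $k$ need not be large.

**Theorem 1.4.** *For every $k_1>\bar\mu_1/\bar\omega$ there is $L_1>0$ such that, for each $L<L_1$, the pair $(L,k)$ is pinning for all but finitely many $k\ge k_1$.*

The inequality $k>\bar\mu_1/\bar\omega$ is exactly the condition for the averaged system to be bistable for some $\alpha$.

### 1.3. Discussion and relation to earlier work

The closest result is that of Girardin and Zilio [10], where $\alpha$ is prescribed and the medium is constructed. Here the medium is prescribed and $\alpha$ is chosen. Ecologically, neither refuges nor a bottleneck in the habitat [15] are needed. Any periodic variation of the growth rates, however weak, can keep two nearly matched competitors apart.

For $N=1$, small $L$ and large $k$, Girardin [8] proved that all $L$-periodic coexistence states are unstable. Theorem 1.1 shows that stable ones exist in the same regime, with a period that is a multiple of $L$. Girardin and Nadin [9] proved that the limiting front speed vanishes on a closed interval of values of $\alpha^2/d$. Their main theorem allows this interval to be a point. Theorems 1.2 and 1.4 give blocking on an interval of positive length at finite $k$.

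For scalar bistable equations, blocking is known for particular media [17, 18], for large periods [4], for small perturbations of a homogeneous medium [6], and in the form of generic gaps between minimizers [7]. Keener [12] studied it asymptotically in the homogenization limit. Ding, Liang and Xu [5] recently reduced one-dimensional front dynamics at small and large periods to a circle flow. The leading term of their small-period velocity does not depend on the position of the front, so it does not detect a pinning interval. We know of no earlier result for (1.1) that covers an arbitrary prescribed medium.

Our proof rests on an alternative: either there is pinning, or standing fronts form a continuous ordered family. This is a non-variational form of the alternative between gaps and foliations in Moser–Bangert theory [1]. Since (1.1) is polynomial, the second case is an analytic condition on $(L,k)$. It is therefore enough to exclude it in one regime. We choose $k=+\infty$ and $L$ small. There the limited smoothness of $f_\alpha$ at $z=0$ makes the obstruction visible at a finite order in $L$.

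We also use the sliding method [2] and Weinberger's recursion [16]. As in [3, 10], we recover $(u,v)$ from $\alpha u-dv$ through a scalar equation.

### 1.4. What about the remaining cases?

We do not know whether the exceptional sets can be removed, and we do not estimate the length of the pinning interval. For $N\ge2$ and $L_0\le L<L_*$, the stable states we obtain are fronts, and we do not claim that periodic ones exist. We treat neither media in which only $\omega$ varies nor moderate $k$ when $L$ is not small.

### 1.5. Structure of the paper

Section 2 constructs barriers for (1.2). Section 3 turns barriers into stable states of (1.1) and proves Theorem 1.1. Section 4 contains the continuation argument and proves Theorems 1.2 and 1.4.

## 2. The segregated equation

In this section we take $x/L$ as the space variable and write $f=f_{\alpha_0}$ and $E_L=E_{L,\alpha_0}$.

A *strict subsolution* is a function $z\in X$ with values in $[-2d,2\alpha_0]$ such that $\Delta z+L^2f(x,z)\ge c$ for some $c>0$. *Strict supersolutions* satisfy $\Delta z+L^2f(x,z)\le-c$ instead. By the maximum principle, $\sup z<\alpha_0$ in the first case and $\inf z>-d$ in the second.

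A *barrier pair* consists of a strict subsolution $\underline z$ and a strict supersolution $\overline z$, both $n\mathbb Z^N$-periodic for some $n$, such that

$$
\underline z<\overline z,\qquad \max\underline z>0>\min\overline z .
$$

### 2.1. The logistic equation in a half-space

Let $g(p)=p(1-p)$. For a $\Lambda$-periodic function $h$, let $\hat h(t)$ be its mean over $\{y=t\}/\Lambda$. By the choice of $e$, the $\ell$-periodic functions $\hat\mu_1,\hat\mu_2$ are not both constant.

**Lemma 2.1.** *Let $m\in L^\infty$ be $\mathbb Z^N$-periodic with positive infimum, and put $\nu=\sqrt{\bar m/3}$. Let $\Theta$ be the $\ell$-periodic solution with zero mean of $-\Theta'''=\hat m-\bar m$. Fix $t\in\mathbb R$. For small $L$ there are $\Lambda$-periodic functions $p^\pm\in\mathscr C^1(\{y\ge t\})$ with bounded Laplacian, zero on $\{y=t\}$ and positive elsewhere, such that:*

1. *$\mp\big(\Delta p^\pm+L^2mg(p^\pm)\big)\ge L^6-CL^5\exp(-c(y-t))$ and $p^\pm\le1+CL^2$;*
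2. *as $y\to+\infty$, $p^\pm$ tend to constants $p^-_\infty<1<p^+_\infty$, while $\nabla p^\pm,\Delta p^\pm\to0$;*
3. *on $\{y=t\}$, $\partial_yp^\pm=L\nu+O(L^3)$, and the mean of $\partial_yp^\pm$ is*

$$
L\nu-L^3\nu\,\Theta'(t)-2L^4\nu^2\,\Theta(t)+O(L^5). \tag{2.1}
$$

*Proof. Step 1: two-scale expansion.* Let $\phi$ be the increasing solution of $\phi''+\bar mg(\phi)=0$ with $\phi(0)=0$ and $\phi(+\infty)=1$, and let $\gamma=g\circ\phi$. Then

$$
\phi'(0)=\gamma'(0)=\nu,\qquad \gamma(0)=\phi''(0)=0,\qquad\gamma''(0)=-2\nu^2 .
$$

Put $\sigma=L(y-t)$ and $P=\phi(\sigma)+\sum_{j=2}^5L^jp_j(\sigma,x)$, with $p_j$ periodic in $x$. When applied to $p_j$, the symbol $\partial_y$ means $e\cdot\nabla_x$. We have $\Delta P+L^2mg(P)=O(L^6)$ provided that

$$
\begin{aligned}
-\Delta_xp_2&=(m-\bar m)\gamma,\qquad\qquad -\Delta_xp_3=2\partial_y\partial_\sigma p_2,\\
-\Delta_xp_j&=2\partial_y\partial_\sigma p_{j-1}+\partial_\sigma^2p_{j-2}+mg'(\phi)p_{j-2}\qquad(j=4,5).
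\end{aligned}
$$

Let $\chi_2,\chi_3\in X$ be the periodic solutions with zero mean of $-\Delta\chi_2=m-\bar m$ and $-\Delta\chi_3=2\partial_y\chi_2$. Then $\hat\chi_2=\Theta'$ and $\hat\chi_3=-2\Theta$. Take

$$
p_2=\chi_2\gamma+r,\qquad p_3=\chi_3\gamma'-\hat\chi_3(t)\phi',\qquad
r(\sigma)=-\tfrac12\,\overline{m\chi_2}\;\phi'(\sigma)\int_0^\sigma\Big(\frac{\gamma}{\phi'}\Big)^2 .
$$

The function $r$ is $O(\sigma^3)$ at $0$ and satisfies $r''+\bar mg'(\phi)r=-\overline{m\chi_2}\,g'(\phi)\gamma$. This is the solvability condition for $p_4$. The condition for $p_5$ holds because $\phi'''+\bar mg'(\phi)\phi'=0$ and $\overline{m\chi_3}=2\,\overline{\chi_2\partial_y\chi_2}=0$.

Each $p_j$ is a finite sum of products of a periodic element of $X$ and a smooth function of $\sigma$ that decays exponentially with its derivatives. We add multiples of $\phi'$ to $p_4$ and $p_5$ so that the trace of $P$ on $\{y=t\}$ has zero mean.

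This trace is $O(L^3)$ in $\mathscr C^{1,1/2}$. Its bounded harmonic extension $h$ satisfies $|h|+|\nabla h|\le CL^3\exp(-c(y-t))$ and $\hat h=0$. The function $p=P-h$ vanishes on the boundary and satisfies

$$
|\Delta p+L^2mg(p)|\le CL^6+CL^5\exp(-c(y-t)).
$$

Since $p-\phi(\sigma)=O(L^2)$ in $\mathscr C^1$, we also have $p=(1+O(L))\,\phi(\sigma)$.

*Step 2: the flux.* On $\{y=t\}$,

$$
\partial_yP=L\nu+L^3(\partial_\sigma p_2+\partial_yp_3)+L^4(\partial_\sigma p_3+\partial_yp_4)+O(L^5).
$$

The first bracket has mean $\nu(\hat\chi_2+\hat\chi_3')(t)=-\nu\Theta'(t)$. The mean of $\partial_\sigma p_3$ is $4\nu^2\Theta(t)$. At $\sigma=0$, the equation for $p_4$ gives

$$
-\partial_y^2\hat p_4=-2\nu^2(2\hat\chi_3'+\hat\chi_2)=6\nu^2\Theta',
$$

so $\partial_y\hat p_4=-6\nu^2\Theta$. Hence $p$ satisfies (3).

*Step 3: correction.* Let $\psi=1-\exp(-\sigma)+Kp$. Using $g(p)-pg'(p)=p^2$, we get

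$$
-L^{-2}\Delta\psi-mg'(p)\psi\ge\exp(-\sigma)-C\big(1-\exp(-\sigma)\big)+Kmp^2-CKL^3 .
$$

The right-hand side is at least $1/3$ for a large fixed $K$ and small $L$. Moreover $0\le\psi\le Cp$ and $\nabla\psi=O(L)$. So $p^\pm=p\pm K'L^4\psi$ have all the required properties for a large fixed $K'$. ∎

### 2.2. Construction of the barriers

#### 2.2.1. Small periods

**Proposition 2.2.** *There is $L_0>0$ such that, for $L<L_0$, there exist the following $\Lambda$-periodic functions:*

- *a strict subsolution equal to $\alpha_0/2$ for $y\ll0$ and to $-2d$ for $y\gg0$;*
- *a strict supersolution equal to $2\alpha_0$ for $y\ll0$ and to $-d/2$ for $y\gg0$.*

*The same holds with $y$ replaced by $-y$. Consequently there is a barrier pair. There is also a strict subsolution that takes the value $\alpha_0/2$ and equals $-2d$ for large $|y|$.*

*Proof.* Apply Lemma 2.1 with $m_1=\mu_1$ in $\{y\le t\}$ and with $m_2=\mu_2/d$ in $\{y\ge t\}$. Define $\Theta_1$ and $\Theta_2$ with respect to the same variable $y$. Reversing $y$ shows that, in the left half-space, the inward derivative obeys (2.1) with the opposite sign in front of the $L^4$ term.

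Let $z_0=\alpha_0p_1^-$ for $y\le t$ and $z_0=-dp_2^+$ for $y\ge t$. Let $\Gamma$ be the jump of $\partial_yz_0$ across $\{y=t\}$. Then

$$
\Delta z_0+L^2f(x,z_0)\ge\Gamma\,\delta_{\{y=t\}}+cL^6-CL^5\exp(-c|y-t|).
$$

By the definition of $\alpha_0$, we have $\alpha_0\nu_1=d\nu_2=:\beta$. Therefore $\Gamma=O(L^3)$ and

$$
\hat\Gamma=\beta L^3(\Theta_2-\Theta_1)'(t)+2\beta L^4(\nu_1\Theta_1+\nu_2\Theta_2)(t)+O(L^5). \tag{2.2}
$$

If $\Theta_1\ne\Theta_2$, the first term takes both signs as $t$ varies. Otherwise $\Theta_1=\Theta_2\not\equiv0$, so the first term vanishes and the second takes both signs. In either case we can fix $t$ with $\hat\Gamma\ge cL^4$ for all small $L$.

Since $\Gamma-\hat\Gamma$ has zero mean, there is $h$ with $\Delta h=-(\Gamma-\hat\Gamma)\delta_{\{y=t\}}$ and $|h|\le CL^3\exp(-c|y-t|)$. Put

$$
z=z_0+h+\frac{\hat\Gamma}{2c}\exp(-c|y-t|). \tag{2.3}
$$

The singular parts of the Laplacian cancel, so $z\in X$. As $f$ is locally Lipschitz in $z$, for small $L$ we have

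$$
\Delta z+L^2f(x,z)\ge cL^6+\Big(\frac c2\hat\Gamma-CL^5\Big)\exp(-c|y-t|)\ge cL^6 .
$$

The function $z$ tends to a constant in $(0,\alpha_0)$ on the left and to a constant in $(-2d,-d)$ on the right. All constants in $(0,\alpha_0)\cup[-2d,-d)$ are strict subsolutions. A cutoff far away, followed by a slow interpolation between constants, gives the stated values at infinity.

The supersolution is built in the same way from $p_1^+$, $p_2^-$ and a value of $t$ that makes (2.2) negative. The whole argument also applies to $-e$.

Finally, concatenate distant lattice translates of these functions, alternating the two orientations. We obtain a periodic $\underline z$ equal to $-2d$ outside a periodic family of slabs. We also obtain a periodic $\overline z$ equal to $2\alpha_0$ outside a disjoint family of slabs. They form a barrier pair. Using a single slab gives the last assertion. ∎

#### 2.2.2. Large periods

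**Proposition 2.3.** *We have $L_*>0$, and $L_*=+\infty$ if and only if $\mu_1/\mu_2$ is constant. For $L<L_*$, the only periodic functions with $E_L\le E_0$ are $\alpha_0$ and $-d$. For $L>L_*$, there is a barrier pair with $n=1$.*

*Proof.* We have $G_{\alpha_0}\le\alpha_0^2\mu_1/6$ for $z\ge0$ and $G_{\alpha_0}\le d\mu_2/6$ for $z\le0$. So a function with $E_L<E_0$ changes sign.

If $\mu_1/\mu_2$ is constant, the two bounds coincide and $L_*=+\infty$. Otherwise, approximate by smooth functions the function equal to $\alpha_0$ where $\alpha_0^2\mu_1>d\mu_2$ and to $-d$ elsewhere. This gives $L_*<+\infty$.

A minimizer has values in $[-d,\alpha_0]$, and its equation shows that its oscillation is $O(L^2)$. If it changes sign, its energy is at least $-CL^4$. Since $E_0<0$, it follows that $L_*>0$.

If a nonconstant $z$ satisfies $E_L(z)\le E_0$, then $E_{L'}(z)<E_0$ for all $L'>L$. This proves the statement for $L<L_*$.

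Let $L>L_*$ and let $\eta>0$ be small. Let $\underline z$ minimize $E_L+\eta\int z$ and let $\overline z$ minimize $E_L-\eta\int z$, among functions with values in $[-2d,2\alpha_0]$. The constraint is inactive because of the signs of $f$ at the endpoints. So $\underline z$ is a strict subsolution and $\overline z$ is a strict supersolution. Both have $E_L<E_0$ and hence change sign.

Comparing them with $\min(\underline z,\overline z)$ and $\max(\underline z,\overline z)$ gives $\int(\underline z-\overline z)^+=0$. The strong maximum principle then gives $\underline z<\overline z$. ∎

From now on we assume $L_0<L_*$.

#### 2.2.3. Dimension one

**Proposition 2.4.** *If $N=1$, a barrier pair exists for all but finitely many $L$.*

*Proof.* The problem $p''+L^2mg(p)=0$ on $(t,+\infty)$, $p(t)=0$, has a unique bounded positive solution $p_t$. It increases exponentially to $1$, and it is continuous and decreasing in $t$. These are classical consequences of the concavity of $g$.

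As in Step 3 of Lemma 2.1, the function $\psi=1-\exp(-L(y-t))+Kp_t$ satisfies $-\psi''-L^2mg'(p_t)\psi\ge c>0$. So the linearized Dirichlet problem is invertible on bounded functions. By the implicit function theorem, $\Phi(t,L)=p_t'(t)$ is analytic in $L$.

Put $W(p)=\int_p^1g$ and $H(t)=\int_t^\infty\big(\tfrac12p_t'^2+L^2mW(p_t)\big)$. For $s\downarrow t$ we have $p_t-p_s=O(s-t)$ in $H^1(s,+\infty)$. Expanding the energy at $p_s$ gives

$$
H(t)-H(s)=\int_t^s\Big(\frac{\Phi^2}2+\frac{L^2m}6\Big)-\Phi(s,L)\,p_t(s)+o(s-t).
$$

Hence $H$ is Lipschitz and $H'=\Phi^2/2-L^2m/6$.

Let $\Phi_1,H_1$ be the inward slope and the energy for $m=\mu_1$ on $(-\infty,t)$. Let $\Phi_2,H_2$ be those for $m=\mu_2/d$ on $(t,+\infty)$. The periodic function $\mathcal H=\alpha_0^2H_1+d^2H_2$ satisfies

$$
\mathcal H'=\tfrac12\big(d^2\Phi_2^2-\alpha_0^2\Phi_1^2\big)+\tfrac16L^2\big(\alpha_0^2\mu_1-d\mu_2\big). \tag{2.4}
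$$

Integrating over a period shows that $\Gamma(\cdot,L)=\alpha_0\Phi_1-d\Phi_2$ either vanishes identically or takes both signs.

In the second case, glue the functions $p_t\pm\eta\psi$ of the two half-lines, with $\eta$ small. Remove the corner as in (2.3), with $h=0$ and $c$ large. This gives the first two functions of Proposition 2.2.

Let $Z=\{L:\Gamma(\cdot,L)\equiv0\}$. For $L\in Z$, the glued half-line solutions form a continuous increasing family of entire solutions, going from $-d$ to $\alpha_0$. If $L<L_0$, one of them would touch the strict supersolution of Proposition 2.2 from below, which is impossible. By analyticity, $Z$ has no accumulation point in $[0,+\infty)$.

Suppose that $L_*=+\infty$. Then (2.4) shows that $\mathcal H$ is constant for $L\in Z$. At each Lebesgue point $t$ of $m$, rescaling gives

$$
\frac{H(t)}L\to\sqrt{m(t)}\int_0^1\sqrt{2W}\qquad\text{as }L\to+\infty.
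$$

If $Z$ were unbounded, $\mu_1$ and $\mu_2$ would thus be constant.

So $Z\cap(0,L_*]$ is always finite, and the same holds for the opposite orientation. Outside these two finite sets, we conclude by concatenation or by Proposition 2.3. ∎

## 3. The competition–diffusion system

We return to the original space variable. A *subsolution* is a function $w\in X^2$ with values in $[0,1]^2$ such that $-D\Delta w\le F(w)$. *Supersolutions* satisfy the reverse inequality.

We use the following standard maximum principle, in $\mathbb R^N$ or in a half-space. Let $\mathcal L=-D\Delta-A(x)$, where $A$ is bounded with nonnegative off-diagonal entries. Suppose that $\mathcal L\xi\ge c\mathbf 1$ for some $\xi$ as in (1.3). Then a bounded Lipschitz $\varphi$ with $\mathcal L\varphi\le0$, and $\varphi\le0$ on the boundary, is nonpositive. In the whole space, $\mathcal L:X^2\to(L^\infty)^2$ is then invertible.

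### 3.1. *A priori* estimates

Let $M=4\max(\|\mu_1\|_\infty,\|\mu_2\|_\infty/d)$. For measurable $w$ with values in $[0,1]^2$, we define $Tw=T_\alpha w$ through the nonnegative solution $(\tilde u,\tilde v)\in X^2$ of

$$
\begin{cases}
(M-\Delta)\tilde u+k\omega\tilde u\tilde v=Mu+\mu_1u(1-u)=:A,\\
d(M-\Delta)\tilde v+\alpha k\omega\tilde u\tilde v=dMv+\mu_2v(1-v)=:B .
\end{cases} \tag{3.1}
$$

The competition terms are kept on the left so that $M$ does not depend on $k$.

**Lemma 3.1.** *The map $T$ is well defined, takes values in $[0,1]^2$, and is nondecreasing in $w$ and in $\alpha$. It sends pointwise convergent sequences to $\mathscr C^1_{\rm loc}$-convergent ones. Subsolutions satisfy $w\le Tw$. Conversely, $Tw$ satisfies the subsolution inequalities wherever $w\le Tw$. The same holds for supersolutions.*

*Every element of the range of $T$ satisfies*

$$
\|\Delta(\alpha u-dv)\|_\infty\le C,\qquad \|\Delta w\|_\infty\le C(1+k),\qquad \min(\alpha u,dv)\le\varepsilon_k, \tag{3.2}
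$$

*where $\varepsilon_k=C(k^{-1/3}+k^{-1/2})$. The constant $C$ is continuous in $\alpha$ and independent of $L$ and $k$.*

*Proof.* Necessarily $z=\alpha\tilde u-d\tilde v$ equals $(M-\Delta)^{-1}(\alpha A-B)$, which is bounded in $X$. It remains to solve, for $U=\alpha\tilde u$,

$$
(M-\Delta)U+\frac{k\omega}dU(U-z)=\alpha A .
$$

The function $z^+$ is a weak subsolution. The function $\overline U=\frac12\big(z+\sqrt{z^2+4\varepsilon^2}\big)$ satisfies $\overline U(\overline U-z)=\varepsilon^2$ and $|\Delta\overline U|\le C(1+1/\varepsilon)$. It is therefore a supersolution for $\varepsilon=\varepsilon_k$. We get a solution with $z^+\le U\le z^++\varepsilon_k$. The linear maximum principle gives $\tilde u,\tilde v\le1$, and (3.2) follows.

Now let $(u',v')\in X^2$ be nonnegative and satisfy (3.1) with $\le$ in the first line and $\ge$ in the second. Then $\alpha u'-dv'\le z$. Where $u'>\tilde u$, we thus have $v'>\tilde v$, and hence $(M-\Delta)(u'-\tilde u)\le0$. It follows that $u'\le\tilde u$, and similarly that $v'\ge\tilde v$.

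Since $A$ and $B$ are increasing in $u$ and $v$ respectively, this proves uniqueness and the order properties. Continuity follows from compactness and uniqueness. ∎

We denote by $\mathcal K$ the class of functions $w\in X^2$ with values in $[0,1]^2$ that satisfy (3.2). It contains all steady states. Adding the two inequalities for a subsolution in $\mathcal K$, with weights $\alpha$ and $1$, gives

$$
-\Delta z\le f_\alpha(x/L,z)+C\varepsilon_k,\qquad z=\alpha u-dv. \tag{3.3}
$$

**Lemma 3.2.** *Let $\underline z$ be a strict subsolution from Section 2, written in the original variable. Define $w$ by*

$$
u=\underline z^+/\alpha,\qquad v=\min\big(1,(\underline z^-+\varepsilon_k)/d\big).
$$

*If $\alpha$ is close to $\alpha_0$ and $k$ is large, then $w\le Tw$. Likewise, for a strict supersolution $\overline z$, the choice $u=\min(1,(\overline z^++\varepsilon_k)/\alpha)$, $v=\overline z^-/d$ gives $w\ge Tw$.*

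*Proof.* Let $\zeta=\max(\underline z,-d)$. The function $s\mapsto Ms+f_\alpha(x,s)$ is increasing on $[-2d,-d]$. Hence

$$
\alpha A-B\ge M\zeta+f_\alpha(\zeta)-C\varepsilon_k\ge M\underline z+f_\alpha(\underline z)-C\varepsilon_k\ge(M-\Delta)\underline z .
$$

So $z=\alpha\tilde u-d\tilde v\ge\underline z$. Therefore $\alpha\tilde u\ge\underline z^+$ and $d\tilde v\le\min(d,\underline z^-+\varepsilon_k)$. The second statement is symmetric. ∎

### 3.2. Comparison near the single-species states

For $\delta\in(0,1/4)$, we introduce the following bistability condition.

**(B$_\delta$)** The operators $-\Delta+(1-\delta)k\omega-\mu_1$ and $-d\Delta+(1-\delta)\alpha k\omega-\mu_2$ have positive periodic principal eigenvalues.

From now on all functions are $L\Lambda$-periodic, so that slabs $\{|y|\le R\}$ are compact.

**Lemma 3.3.** *Assume (B$_\delta$). There is $\delta_1\in(0,\delta)$, locally uniform in the parameters, such that the following hold.*

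1. *An $L\mathbb Z^N$-periodic subsolution $\le\delta\mathbf 1$ equals $\mathbf 0$. An $L\mathbb Z^N$-periodic supersolution $\ge(1-\delta)\mathbf 1$ equals $\mathbf 1$.*
2. *There are positive periodic $\xi^0,\xi^1\in X^2$ that satisfy (1.3) wherever $w$ is within $\delta_1$ of $\mathbf 0$ and of $\mathbf 1$ respectively.*
3. *Let $a$ be a subsolution and $b$ a supersolution, with $a\le b$ on $\{y=R\}$. If $a\le\delta_1\mathbf 1$ on $\{y\ge R\}$, then $a\le b$ there. If $b\ge(1-\delta_1)\mathbf 1$ on $\{y\le R\}$, then $a\le b$ there.*
4. *An $\mathbb R^2$-valued solution in $X^2$, for nearby parameters, that is uniformly close to a standing front is itself a standing front.*

*Proof.* (1) For such a subsolution, $-\Delta u\le(\mu_1-(1-\delta)k\omega)u$, so $u=0$. Integrating the second inequality then gives $v=1$. The other case is symmetric.

(2) Take $\xi^0=(\kappa\varphi,1)$, where $\varphi$ is the principal eigenfunction of $-\Delta+k\omega-\mu_1$ and $\kappa>0$ is small. Construct $\xi^1$ symmetrically.

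(3) Let $\varphi=(a-b)^+$. Kato's inequality and cooperativity give

$$
-D\Delta\varphi\le F'(a-\varphi/2)\,\varphi\qquad\text{and}\qquad -D\Delta\varphi\le F'(b+\varphi/2)\,\varphi .
$$

Apply the maximum principle with $\xi^0$ to the first inequality and with $\xi^1$ to the second.

(4) On a large slab the solution has values in $(0,1)^2$. To the right of the slab, $u$ solves $-\Delta u+(k\omega v-\mu_1(1-u))u=0$, and this operator has a positive strict supersolution. So $u$ is positive and tends to $0$. The same follows for $w_2$ from $-d\Delta w_2+\mu_2vw_2=\alpha k\omega uv$. The left side is symmetric. ∎

### 3.3. Existence and linear stability

**Lemma 3.4.** *Let $\alpha'<\alpha''$. Let $a$ be a subsolution for $\alpha'$ and $b$ a supersolution for $\alpha''$, with $a\le b$. Assume one of the following.*

- *(i) Both are $nL\mathbb Z^N$-periodic, $a_1\not\equiv0$ and $b_2\not\equiv1$.*
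- *(ii) Both tend to $\mathbf 1$ at $-\infty$ and to $\mathbf 0$ at $+\infty$, and (B$_\delta$) holds for $\alpha\in[\alpha',\alpha'']$.*

*Then a linearly stable coexistence state exists for all $\alpha$ in an open subset of $(\alpha',\alpha'')$ of full measure. It is $nL\mathbb Z^N$-periodic in case (i) and a standing front in case (ii).*

*Proof.* The limit $w_\alpha=\lim_jT_\alpha^ja$ is a coexistence state between $a$ and $b$, and it is nondecreasing in $\alpha$. Fix a point $\alpha$ at which the monotone function $\alpha\mapsto\int\exp(-|x|)\,w_\alpha\cdot\mathbf 1$ is differentiable. Almost every $\alpha$ has this property.

The quotients $\varphi_h=(w_{\alpha+h}-w_\alpha)/h\ge0$ are bounded in $L^1_{\rm loc}$ as $h\downarrow0$. They solve linear cooperative systems with bounded coefficients and bounded right-hand sides. Hence they are bounded in $W^{2,p}_{\rm loc}$ for all $p<\infty$. In case (ii) they are also globally bounded, by Lemma 3.3(2). A limit $\varphi\in X^2$ satisfies

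$$
\varphi\ge0,\qquad\mathcal L\varphi=(0,k\omega uv),\qquad\text{where }\mathcal L=-D\Delta-F'(w_\alpha).
$$

In particular $\varphi_2>0$.

In case (i), put $\xi=\mathbf 1$ and $\chi=1$. In case (ii), take $R$ large. Let $\xi\in X^2$ be positive, equal to $\xi^1$ for $y\le-R$ and to $\xi^0$ for $y\ge R$. Let $\chi(y)\ge0$ be a smooth compactly supported function equal to $1$ on $[-R,R]$.

The first component of $\mathcal L(0,-\chi)$ is $k\omega u\chi$. Therefore $\xi-K'(0,\chi)+K\varphi$ has positive infimum and satisfies (1.3), if we choose first $K'$ and then $K$ large enough. So $w_\alpha$ is linearly stable.

Since $\mathcal L$ is invertible, the solution and (1.3) persist for nearby $\alpha$. In case (ii) the perturbed solution is a standing front by Lemma 3.3(4). ∎

*Proof of Theorem 1.1.* Let $S_1$ be the set of periods with no barrier pair. It has the stated properties by Propositions 2.2–2.4.

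Let $L\notin S_1$, and choose $\alpha'<\alpha_0<\alpha''$ close to $\alpha_0$. Apply Lemma 3.2 to $\underline z$ at $\alpha'$ and to $\overline z$ at $\alpha''$. The resulting functions $\underline w$ and $\overline w$ are ordered, because $\min(\overline z-\underline z)>0$. Lemma 3.4(i) now applies to $a=T_{\alpha'}\underline w$ and $b=T_{\alpha''}\overline w$. ∎

## 4. Continuation in the period and the competition rate

### 4.1. Monotone paths

Let $\tau w=w(\cdot-Ln_e)$. We call $w$ *Birkhoff* if $\tau w\ge w$. A Birkhoff element of $\mathcal K$ has $L\mathbb Z^N$-periodic limits

$$
w(-\infty)=\lim_{j\to\infty}\tau^jw\ \ge\ w\ \ge\ w(+\infty)=\lim_{j\to\infty}\tau^{-j}w .
$$

If Birkhoff functions converge locally uniformly to a standing front, then they converge uniformly.

A *path* is a family $(w_s)_{s\in[0,1]}$ of Birkhoff elements of $\mathcal K$ that is nondecreasing in $s$ and continuous for local uniform convergence. A *lower path* consists of subsolutions and starts at $\mathbf 0$. An *upper path* consists of supersolutions and ends at $\mathbf 1$.

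We say that *$u$ advances* if some lower path ends at $\mathbf 1$, and that *$v$ advances* if some upper path starts at $\mathbf 0$. If $u$ advances for $\alpha$, it also advances for every $\alpha'>\alpha$, as one sees by applying $T_{\alpha'}$ to the path. This statement and those below have symmetric versions, obtained by exchanging the species and reversing $y$.

**Lemma 4.1.** *Let $(L_j,k_j,\alpha_j)\to(L,k,\alpha)\in[0,\infty)\times(0,\infty)^2$. After reparametrization and extraction, lower paths for these parameters converge to a lower path for the limit, locally uniformly in $(s,x)$. If $L=0$, the limit solves the inequalities of the system with averaged coefficients. It is enough that the subsolution inequalities hold on sets $\{y>-R_j\}$ with $R_j\to+\infty$.*

*Proof.* Parametrize each path proportionally to $\int\exp(-|x|)\,w_s\cdot\mathbf 1$. By monotonicity, the paths are uniformly Lipschitz in $s$ with values in a weighted $L^1$ space. By (3.2), they are uniformly Lipschitz in $x$. They are therefore equicontinuous in $(s,x)$.

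The inequalities pass to the limit because the coefficients converge weakly-$*$. When $L=0$, the limit functions depend only on $y$ and are nonincreasing. ∎

**Lemma 4.2.** *Assume (B$_\delta$). Let $(b_s)$ be an upper path starting at $\mathbf 0$, such that each $b_s(\pm\infty)$ is either $\le\delta\mathbf 1$ or equal to $\mathbf 1$.*

1. *A subsolution $a\not\le\delta\mathbf 1$ that tends to $\mathbf 0$ as $y\to+\infty$ is one of the $b_s$, and it is a standing front.*
2. *Every element of a lower path is $\mathbf 0$, $\mathbf 1$, or a standing front among the $b_s$.*

*Proof.* (1) Let $\sigma$ be the least $s$ with $a\le b_s$. Then $b_\sigma\not\le\delta\mathbf 1$, so $\sigma>0$ and $b_\sigma(-\infty)=\mathbf 1$.

By the strong maximum principle, $u>0$ for $b_\sigma$ and $v>0$ for $a$. Hence the off-diagonal entries of $F'((a+b_\sigma)/2)$ are positive. So either $a=b_\sigma$, or $a<b_\sigma$ everywhere in both components.

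In the second case, fix $R$ large and take $s<\sigma$ close to $\sigma$. Then $a<b_s$ on $\{|y|\le R\}$ and $a\le\delta_1\mathbf 1$ on $\{y\ge R\}$. The Birkhoff property also gives $b_s\ge(1-\delta_1)\mathbf 1$ on $\{y\le-R\}$. Lemma 3.3(3) yields $a\le b_s$, which contradicts the choice of $\sigma$.

(2) Let $(a_s)$ be a lower path. By Lemma 3.3(1), $a_s(+\infty)=\mathbf 0$ if and only if $a_s<\delta\mathbf 1$ on some closed slab of width $L\ell$. These values of $s$ form a relatively open interval containing $0$.

For such $s$, either $a_s=\mathbf 0$, or $a_s\not\le\delta\mathbf 1$ and (1) applies. Suppose that the interval is $[0,\bar s)$. Then $a_{\bar s}$ is one of the $b_s$ by continuity, and $a_{\bar s}(+\infty)\not\le\delta\mathbf 1$. Thus $a_{\bar s}(+\infty)=\mathbf 1$, and $a_s=\mathbf 1$ for $s\ge\bar s$. ∎

### 4.2. Pinning or foliation

We call $(L,k)$ *transparent* if, for some $\alpha$, both $u$ and $v$ advance. We call it *regular* if there are $\delta\in(0,1/4)$ and $J=[\alpha_-,\alpha_+]$, with $\alpha_-<\alpha_+$, such that the following hold for all pairs in a neighborhood of $(L,k)$.

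- **(R1)** Condition (B$_\delta$) holds for $\alpha\in J$.
- **(R2)** The species $u$ does not advance for $\alpha_-$, and $v$ does not advance for $\alpha_+$.
- **(R3)** For $\alpha\in J$, every $L\mathbb Z^N$-periodic element of a lower or upper path is $\le\delta\mathbf 1$ or $\ge(1-\delta)\mathbf 1$.

**Proposition 4.3.** *A regular pair that is not transparent is pinning.*

*Proof. Step 1.* We claim that, if $u$ does not advance for some $\alpha\in J$, there is a supersolution with limits $\mathbf 1$ at $-\infty$ and $\mathbf 0$ at $+\infty$.

Let $w^\circ$ equal $\mathbf 1$ for $y<0$ and $\mathbf 0$ otherwise. Define

$$
w_s=sw^\circ\quad(0\le s\le1),\qquad w_{s+1}=\max(w^\circ,Tw_s)\quad(s\ge0).
$$

The functions $b_s=Tw_s$, $s\in[0,+\infty]$, form a path that starts at $\mathbf 0$. On $\{y>0\}$ we have $w_s\le w_{s+1}=Tw_s$, so they are subsolutions there.

The endpoint $b_\infty$ is a supersolution, because $w_\infty\ge Tw_\infty$. It satisfies $b_\infty(-\infty)=T\mathbf 1=\mathbf 1$. Its limit $q=b_\infty(+\infty)$ is a periodic solution. By Lemma 4.1 applied to $\tau^{-j}b_s$, the function $q$ is the endpoint of a lower path.

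Now (R3) and Lemma 3.3(1) give $q\in\{\mathbf 0,\mathbf 1\}$. Since $u$ does not advance, $q=\mathbf 0$. This proves the claim. Symmetrically, if $v$ does not advance, there is a subsolution with the same limits.

*Step 2.* The subsets of $J$ on which $u$ advances and on which $v$ advances are closed, by Lemma 4.1. They are disjoint, and neither equals $J$. Since $J$ is connected, there are $\alpha'<\alpha''$ outside both.

Step 1 gives a subsolution $a$ for $\alpha'$ and a supersolution $b$ for $\alpha''$. By Lemma 3.3(3), $a\le\tau^jb$ for large $j$. We conclude by Lemma 3.4(ii). ∎

Now let a regular pair be transparent. The corresponding $\alpha$ lies in $J$, by (R2) and monotonicity in $\alpha$. The limits $b_s(\pm\infty)$ of its upper path lie on upper paths, by Lemma 4.1. So Lemma 4.2 applies, by (R3) and Lemma 3.3(1).

It follows that the lower path consists of $\mathbf 0$, $\mathbf 1$ and standing fronts. It is then also an upper path, and Lemma 4.2(1) shows that it contains every standing front. Distinct fronts are strictly ordered. We can thus label them by

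$$
s=\Pi(w):=w_1(0)+w_2(0)\in(0,2).
$$

We call this family $(w^s)$ the *foliation*. It is continuous in $X^2$ and invariant under $\tau$.

### 4.3. Analytic continuation of foliations

**Proposition 4.4.** *Let $\Sigma$ be an open segment or half-line of regular pairs. Either every point of $\Sigma$ is transparent, or the transparent points have no accumulation point in $\Sigma$.*

*Proof.* We use $x/L$ as the space variable. The equation becomes $D\Delta w+L^2F(w)=0$. It is polynomial in $(w,\alpha,L,k)$ on the fixed space of $\Lambda$-periodic elements of $X^2$.

Let $\lambda_j\to\lambda_0\in\Sigma$ be distinct transparent points of $\Sigma$, with ratios $\alpha_j$. By connectedness, it is enough to show that all points of $\Sigma$ near $\lambda_0$ are transparent.

By Lemma 4.1, after extraction, $\alpha_j\to\alpha$ and $\lambda_0$ is transparent with this $\alpha$. The foliations converge: $w_j^s\to w^s$ uniformly for each $s$, hence in $X^2$.

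*Step 1: linearization.* Fix $s$ and put $\mathcal L=-D\Delta-L^2F'(w^s)$. We claim that

$$
(\varphi,\beta)\mapsto\big(\mathcal L\varphi-\beta(0,L^2k\omega uv),\ \Pi(\varphi)\big) \tag{4.1}
$$

is an isomorphism from $X^2\times\mathbb R$ onto $(L^\infty)^2\times\mathbb R$.

For large $R$ and $K$, the operator $\mathcal L+K\mathbb 1_{\{|y|\le R\}}$ is invertible, by Lemma 3.3(2) and the maximum principle. The added term is compact, so (4.1) is Fredholm of index zero. It remains to prove injectivity.

The quotients $(w^{s+h}-w^s)/h$ are nonnegative and have $\Pi=1$. The weak Harnack inequality, applied to each component, bounds them in $L^1_{\rm loc}$. As in Lemma 3.4, a subsequence converges locally to some $\eta\in X^2$ with $\mathcal L\eta=0$ and $\Pi(\eta)=1$. By the strong maximum principle, $\eta>0$.

Let $(\varphi,\beta)$ be in the kernel of (4.1). We may assume $\beta\ge0$. Let $t$ be the least real number such that $\varphi+t\eta\ge0$ on $\{|y|\le R\}$. Since $\mathcal L(\varphi+t\eta)\ge0$, the maximum principle extends this inequality to the whole space. One component vanishes somewhere, so $\varphi+t\eta\equiv0$. Hence $\beta=0$. Applying $\Pi$ gives $t=0$ and $\varphi=0$.

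*Step 2: continuation.* Write $\tau w^1=w^{s_1}$, where $s_1>1$. Let $Q\subset(0,2)$ be a compact interval containing $[1,s_1]$ in its interior.

The implicit function theorem gives analytic maps $W(s,\lambda)$ and $\mathsf a(s,\lambda)$, for $s\in Q$ and $\lambda$ near $\lambda_0$. They are the locally unique solution $(w,\alpha)$ of the equation with $\Pi(w)=s$. By Lemma 3.3(4), each $W(s,\lambda)$ is a standing front.

For fixed $s$ and large $j$, uniqueness gives $\mathsf a(s,\lambda_j)=\alpha_j=\mathsf a(1,\lambda_j)$. By analyticity along $\Sigma$,

$$
\mathsf a(s,\lambda)=\mathsf a(1,\lambda)\qquad\text{for all }s\in Q\text{ and all }\lambda\in\Sigma\text{ near }\lambda_0 .
$$

For such $\lambda$, all the fronts $W(s,\lambda)$ solve the same system.

We have $\partial_sW(s,\lambda_0)=\eta>0$. So, for $\lambda$ near $\lambda_0$, the fronts increase with $s$ on a large fixed slab. By Lemma 3.3(3), they are ordered everywhere. Local uniqueness also gives $\tau W(1,\lambda)=W(s',\lambda)$, where $s'=\Pi(\tau W(1,\lambda))$ is close to $s_1$.

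Join the images of the arc $\{W(s,\lambda):1\le s\le s'\}$ under all integer powers of $\tau$, and add $\mathbf 0$ and $\mathbf 1$. The result is a path of solutions from $\mathbf 0$ to $\mathbf 1$. Thus $\lambda$ is transparent. ∎

### 4.4. Regular parameters

**Lemma 4.5.** *For every $L'<L_*$ there is $k_0$ such that all pairs in $(0,L')\times(k_0,+\infty)$ are regular. At transparent pairs in this region, $\alpha\to\alpha_0$ as $k\to+\infty$.*

*Proof.* Take $\delta=1/5$ and $\alpha$ near $\alpha_0$. Condition (R1) holds for large $k$.

Consider a lower path ending at a periodic function $q$, and let $z_s=\alpha u_s-dv_s$. This family increases from $-d$ to $z_1$ and satisfies (3.3). We claim that

$$
E_{L,\alpha}\big(z_1(L\,\cdot)\big)\le-d\bar\mu_2/6+C\varepsilon_k . \tag{4.2}
$$

Let $\chi(y)\in[0,1]$ equal $1$ on $[-R,R]$ and $0$ outside $(-R-1,R+1)$, with $|\chi'|\le2$. Put

$$
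\zeta=z_1-\chi\,(z_1+d),\qquad\zeta_s=\max(z_s,\zeta).
$$

Then $\zeta_0=\zeta$ and $\zeta_1=z_1$. Let $\mathcal E(z)$ be the integral of $\frac12|\nabla z|^2-G_\alpha(x/L,z)$ over the slab $\{|y|\le R+1\}$, taken modulo $L\Lambda$.

For $s<t$, the function $h=\zeta_t-\zeta_s$ is nonnegative and vanishes outside the slab. Moreover $\zeta_t=z_t$ wherever $h>0$. Testing (3.3) for $z_t$ against $h$ gives

$$
\mathcal E(\zeta_t)-\mathcal E(\zeta_s)\le\int\big(\nabla z_t\cdot\nabla h-f_\alpha(z_t)h+Ch^2\big)\le C\big(\varepsilon_k+\|h\|_\infty\big)\int h .
$$

Summing over finer and finer partitions of $[0,1]$, we obtain

$$
\mathcal E(z_1)-\mathcal E(\zeta)\le C\varepsilon_k\int(z_1-\zeta).
$$

Dividing by the volume of the slab and letting $R\to+\infty$ proves (4.2). For upper paths, the same bound holds with $-\alpha^2\bar\mu_1/6$ in place of $-d\bar\mu_2/6$.

Taking $q=\mathbf 1$ shows that $\alpha\ge\alpha_0-C\varepsilon_k$ if $u$ advances. Symmetrically, $\alpha\le\alpha_0+C\varepsilon_k$ if $v$ advances. So (R2) holds for large $k$ whenever $\alpha_0$ is interior to $J$. With monotonicity in $\alpha$, this also proves the last assertion of the lemma.

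Suppose that (R3) fails along a sequence with $k_j\to+\infty$, $\alpha_j\to\alpha_0$ and $L_j\to L\in[0,L']$. Let $z_j$ be the corresponding functions $\alpha_ju_j-dv_j$, rescaled to period $1$. By (3.2), their gradients are $O(L_j)$. So a subsequence converges uniformly to some $z$.

If $L>0$, then $E_{L,\alpha_0}(z)\le E_0$ by (4.2). If $L=0$, then $z$ is a constant with energy at most $E_0$. In both cases $z\in\{\alpha_0,-d\}$, by Proposition 2.3. The last bound in (3.2) then shows that the periodic elements converge uniformly to $\mathbf 1$ or to $\mathbf 0$, a contradiction. ∎

For moderate competition we use the following classical fact (Kan-on [11]; see [14] for this formulation). For all $\rho>0$ and $\kappa_1>1$ there is $\kappa_2>1$ such that

$$
U''+U(1-U-\kappa_1V)=0,\qquad \rho V''+V(1-V-\kappa_2U)=0
$$

has a monotone solution on $\mathbb R$ connecting $(1,0)$ to $(0,1)$.

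**Lemma 4.6.** *Let $\tilde k>\bar\mu_1/\bar\omega$. All pairs $(L,k)$ with $L$ small and $k$ close to $\tilde k$ are regular.*

*Proof.* By the fact just recalled, there is $\tilde\alpha$ for which the averaged system is bistable and has a monotone standing front $\Psi(y)$. Choose $\delta$ such that this system satisfies (B$_\delta$). As $L\to0$, the principal eigenvalues in (B$_\delta$) converge to the means of the potentials. So (B$_\delta$) holds near $(0,\tilde k,\tilde\alpha)$.

The translates of $\Psi$, together with $\mathbf 0$ and $\mathbf 1$, form a path to which Lemma 4.2 and its symmetric version apply. Hence, for the averaged system at $\tilde\alpha$, the only constants on lower or upper paths are $\mathbf 0$ and $\mathbf 1$. Periodic elements converge uniformly to constants as $L\to0$. By Lemma 4.1, the conclusion of (R3) thus holds near $(0,\tilde k,\tilde\alpha)$. Fix a small interval $J$ with $\tilde\alpha$ in its interior.

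Suppose that $u$ advances in the averaged system for $\alpha_-$. The elements of the path are also subsolutions for $\tilde\alpha$, so the proof of Lemma 4.2(2) shows that one of them is a translate of $\Psi$. But $\Psi$ is not a subsolution for $\alpha_-<\tilde\alpha$, since $uv>0$. So $u$ does not advance for $\alpha_-$. Likewise, $v$ does not advance for $\alpha_+$. Lemma 4.1 now gives (R2) near $(0,\tilde k)$. ∎

### 4.5. Conclusion

**Lemma 4.7.** *If $L<L_0$ and $k$ is sufficiently large, then $(L,k)$ is not transparent.*

*Proof.* Suppose that it is transparent for a sequence $k\to+\infty$. By Lemma 4.5, these pairs are regular with $\delta=1/5$, and $\alpha\to\alpha_0$.

Apply Lemma 3.2, and then $T$, to the last strict subsolution of Proposition 2.2. We obtain a subsolution $a\not\le\delta\mathbf 1$ that tends to $\mathbf 0$ at both ends. By Lemma 4.2(1), $a$ is a standing front, which is impossible. ∎

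*Proof of Theorem 1.2.* Let $S_2$ be the set of $L\in(0,L_*)$ such that $(L,k)$ is transparent for all sufficiently large $k$. By Lemma 4.7, $S_2\subset[L_0,L_*)$. Fix $L'<L_*$, and let $k_0$ be given by Lemma 4.5.

Let $L\in(0,L')\setminus S_2$. By Proposition 4.4, the transparent points of $\{L\}\times(k_0,+\infty)$ form a locally finite subset. All other points of this half-line are pinning, by Proposition 4.3.

If instead $L\in S_2\cap(0,L')$, Proposition 4.4 shows that the whole half-line $\{L\}\times(k_0,+\infty)$ is transparent. Suppose that $S_2$ accumulates in $(0,L')$. Applying Proposition 4.4 again, the segment $(0,L')\times\{k\}$ is transparent for every $k>k_0$. This contradicts Lemma 4.7. ∎

*Proof of Corollary 1.3.* Exclude the countable set $S_2\cup\{L_*\}$. For $L<L_*$, apply Theorem 1.2. For $L>L_*$, apply Theorem 1.1 together with the openness statement of Lemma 3.4. ∎

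*Proof of Theorem 1.4.* Fix $k'\in(\bar\mu_1/\bar\omega,k_1)$. By Lemmas 4.5 and 4.6 and a finite covering, there is $L_1<L_0$ such that every pair in $(0,L_1)\times(k',+\infty)$ is regular.

Let $L<L_1$. The values of $k>k'$ for which $(L,k)$ is transparent are bounded above, by Lemma 4.7. They do not accumulate in $(k',+\infty)$, by Proposition 4.4. So only finitely many of them lie in $[k_1,+\infty)$. For all other $k\ge k_1$, the pair $(L,k)$ is pinning by Proposition 4.3. ∎
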